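\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}

\title{A Greedy Proof of Duality for\\ Auctions with Correlated Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papadimitriou and Pierrakos showed that the optimal profit of a deterministic
auction with two correlated bidders equals the optimum of a mass-moving problem.
We give a short proof, for every joint density, in which one greedy sweep builds
both the auction and its dual certificate. No other duality or integrality theorem
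is used. The sweep also yields their two algorithmic results, and a separate
one-page reduction yields their inapproximability result for three bidders.
\end{abstract}

\section{Introduction}

Myerson~\cite{Mye} determined the most profitable way to sell one item to bidders
whose valuations are independent. Correlation changes the problem considerably.
If individual rationality is required only in expectation, Cr\'emer and
McLean~\cite{CM} showed that the seller can typically collect the entire surplus.
If it is required ex post, Ronen's auction~\cite{Ron} earns half of the optimum.
The optimum itself was studied by Papadimitriou and Pierrakos~\cite{PP}. Their main
theorem, the {\em Duality Theorem}, says that for two bidders the optimal profit is
the least amount of mass that must be moved southeast so that departures cover one
given function and arrivals cover another. They also give algorithms for two
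bidders and an NP-hardness result for three.

The proof of the Duality Theorem in~\cite{PP}, the only one we know of, passes
through two auxiliary finite problems: a weighted independent set problem and a
transshipment problem. These are linked to each other by linear programming duality
and total unimodularity, and to the continuous problems by two transfer lemmas.
There are also general duality theorems for measures with given
marginals~\cite{Str,Kel} and for matchings in graphons~\cite{HHP,DH}. They call for
more analysis, and do not construct a solution.

In this paper we construct the two solutions directly. Draw a grid on the square of
valuations. At each cell, match as much as possible of what remains of the first
function to its west with what remains of the second to its south. One of the two
runs out, and so we know exactly how much has been matched in that row or in that
column. Walking back from the northeast corner, we add up these known amounts and
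trace a staircase as we go. The staircase is the auction, the matching gives the
dual solution, and their values differ only by the mass of the cells on which we
walked. The argument is in Section~\ref{sec:proof}; apart from the definitions, it
needs only Lemma~\ref{lem:stair}. The later sections derive the other results
of~\cite{PP} mentioned above and play no part in the proof.

Several of the ingredients are old. The formulation, weak duality, and the device
of raising prices to make an allocation proper come from~\cite{PP}; we reprove what
we use. Greedy rules for transportation and matching problems with an order
structure go back to Hoffman~\cite{Hof} and Glover~\cite{Glo}; see~\cite{KLM} for
points in the plane. Two streams of mass that cancel where they meet, and thereby
certify a monotone path, also appear in the broken line process of last passage
percolation~\cite{RSSV}. Completing a matching to a cover is Gallai's
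idea~\cite{Gal}. Our contribution is to use these ideas to produce the density
required by the Duality Theorem, with an exact formula for the duality gap.

The closest later work concerns discrete distributions. Dobzinski, Fu and
Kleinberg~\cite{DFK} obtain the optimal two-bidder auction by rounding a linear
program. Diakonikolas, Papadimitriou, Pierrakos and Singer~\cite{DPPS} use a dynamic
program which, like our walk, removes rows and columns one after another, but they
build no dual solution. For three bidders, Caragiannis, Kaklamanis and
Kyropoulou~\cite{CKK} raise the inapproximability gap of~\cite{PP} from $0.05\%$ to
more than $1.5\%$. Our reduction aims at brevity, and its gap lies between the two.

\section{Preliminaries}\label{sec:prelim}

An {\em auction} will always be deterministic, ex-post incentive compatible and
individually rational, and will make no payments to the bidders. We use the
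standard description of such auctions~\cite{Mye,PP}. At most one bidder wins, and
losers pay nothing. With the other bids fixed, a winner who raises her bid still
wins, and she pays the infimum of her winning bids. The {\em profit} is the
expected payment.

Until Section~\ref{sec:discrete} there are two bidders, whose valuations $(x,y)$
have an arbitrary density $\phi$ on $Q=[0,1]^2$. By changing $\phi$ on a null set,
we may assume that it is integrable on every horizontal and vertical line. All sets
and functions are taken to be measurable. We write $|Z|$ for the area of
$Z\subseteq Q$, $Z^c$ for its complement, and $h(Z)$ for $\int_Z h$.

\section{The Geometry of Two-Bidder Auctions}\label{sec:geometry}

We recall the formulation of~\cite{PP}. The profit from offering bidder 1 the price
$x$ when bidder 2 bids $y$, and the best profit from a price of at least $x$, are
\[
R_1(x,y)=x\int_x^1\phi(t,y)\,dt,\qquad F(x,y)=\max_{x'\ge x}R_1(x',y).
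\]
Define $R_2$ and $G$ for bidder 2 symmetrically.

\begin{defn}
The {\bf marginal profit contributions} are $f=-\partial F/\partial x$ and
$g=-\partial G/\partial y$.
\end{defn}

For $x\le t\le x'$ we have $R_1(t,y)-R_1(x',y)\le\int_x^{x'}\phi(\cdot,y)$, and hence
$0\le F(x,y)-F(x',y)\le\int_x^{x'}\phi(\cdot,y)$. So $F(\cdot,y)$ is absolutely
continuous, and $F(1,y)=0$. The same applies to $G$. Thus $0\le f,g\le\phi$ almost
everywhere, and
\begin{equation}\label{eq:ftc}
\int_x^1 f(t,y)\,dt=F(x,y),\qquad \int_y^1 g(x,t)\,dt=G(x,y).
\end{equation}
Where the derivatives do not exist, $f$ and $g$ may be given any nonnegative values.

\begin{defn}
A pair of functions $\alpha,\beta:[0,1]\to[0,1]$ is {\bf valid} if $y\ge\beta(x)$
implies $x\le\alpha(y)$. It is {\bf proper} if $R_1(\alpha(y),y)=F(\alpha(y),y)$ and
$R_2(x,\beta(x))=G(x,\beta(x))$ for all $x$ and $y$.
\end{defn}

\begin{defn}{\bf [Problem A]}
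Find the supremum $\OPT_A$, over proper valid pairs, of
\[
\val(\alpha,\beta)=\int_0^1\!\!\int_{\alpha(y)}^1 f(x,y)\,dx\,dy
+\int_0^1\!\!\int_{\beta(x)}^1 g(x,y)\,dy\,dx .
\]
\end{defn}

Call two sets $(A,B)$ {\em winning regions} if they are disjoint, $A$ is closed under
moving right, and $B$ is closed under moving up. A valid pair defines an auction with
winning regions $A=\{x>\alpha(y)\}$ and $B=\{y>\beta(x)\}$, and
$\val(\alpha,\beta)=f(A)+g(B)$. By~\eqref{eq:ftc}, this is the profit when the pair is
proper. Since $R_1\le F$ and $R_2\le G$, every auction with winning regions $(A,B)$
has profit at most $f(A)+g(B)$.

Cut $Q$ into $n\times n$ equal square cells, with cell $(i,j)$ in the $i$-th column
from the left and the $j$-th row from the bottom. (A point on an inner grid line
belongs to the column on its right or the row above it.) A {\em staircase} is a set
consisting of the first $a_j$ cells of each row $j$, where $0\le a_1\le\dots\le a_n$.

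\begin{lem}\label{lem:stair}
For every staircase $X$ there is a proper valid pair of value $f(X^c)+g(X)$.
\end{lem}

\begin{proof}
Let $\alpha(y)=a_j/n$ for $(j-1)/n\le y<j/n$, let $\alpha(1)=1$, and let
$\beta(x)=\min\{y:\alpha(y)\ge x\}$. Then $y\ge\beta(x)$ if and only if
$x\le\alpha(y)$, and up to a null set this condition describes $X$. So the pair is
valid and has the required value.

Now raise $\alpha(y)$ to the largest maximizer $\alpha'(y)$ of $R_1(\cdot,y)$ on
$[\alpha(y),1]$, and raise $\beta$ in the same way. (This is measurable, as
$\alpha'(y)\ge x$ exactly when $F(x,y)\ge F(\alpha(y),y)$.) The new pair is proper. It
is valid because both functions went up. Its value is unchanged by~\eqref{eq:ftc},
because $F(\alpha'(y),y)=F(\alpha(y),y)$, and likewise for $G$.
\end{proof}

\section{Two Bidders: The General Case}\label{sec:general}

Let $E$ be the set of pairs $p=(x_1,y_1)$, $q=(x_2,y_2)$ in $Q$ with $x_1\le x_2$ and
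$y_1\ge y_2$, that is, with $q$ southeast of $p$. Put $\SE(p)=\{q:(p,q)\in E\}$ and
$\NW(q)=\{p:(p,q)\in E\}$. A {\em plan} is a function $\gamma:E\to[0,\infty)$. Its
departures, arrivals and cost are
\[
\gamma_1(p)=\int_{\SE(p)}\gamma(p,q)\,dq,\qquad
\gamma_2(q)=\int_{\NW(q)}\gamma(p,q)\,dp,\qquad
\cost(\gamma)=\int_E\gamma .
\]

\begin{defn}{\bf [Problem B]}
Find the infimum $\OPT_B$ of $\cost(\gamma)$ over the {\em feasible} plans: those
with $\gamma_1(p)\ge f(p)$ whenever $|\SE(p)|>0$, and $\gamma_2(q)\ge g(q)$ whenever
$|\NW(q)|>0$.
\end{defn}

\begin{rem}
In~\cite{PP} the constraints are written for all points of the closed square. Each
must be dropped on the two sides where its integral is over a null set; otherwise
even the uniform density, with $f=\max\{2x-1,0\}$, has no feasible plan. We keep the
constraints at every other point. The proof is the same if they are imposed only
almost everywhere.
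\end{rem}

\begin{thm}\label{thm:main}{\bf [Duality Theorem; Theorem 5.2 of \cite{PP}]}
For every joint density $\phi$ on $[0,1]^2$, we have $\OPT_A=\OPT_B$.
\end{thm}

\subsection{Proof of the Duality Theorem}\label{sec:proof}

\paragraph{General Plan.} We first check weak duality. Then, for each $n$, we build
a feasible plan and a staircase whose values differ by the integral of $g$ over
fewer than $2n$ of the $n^2$ cells.

\begin{lem}\label{lem:weak}
If $(A,B)$ are winning regions and $\gamma$ is feasible, then
$f(A)+g(B)\le\cost(\gamma)$.
\end{lem}

\begin{proof}
No pair $(p,q)\in E$ has $p\in A$ and $q\in B$, since the point $(x_2,y_1)$ would
then lie in both regions. Therefore
\[
f(A)+g(B)\le\gamma_1(A)+\gamma_2(B)
=\int_E\bigl(\mathbf 1_A(p)+\mathbf 1_B(q)\bigr)\gamma(p,q)\le\cost(\gamma).\qedhere
\]
\end{proof}

\paragraph{The Sweep.} The {\em west arm} $W_{ij}$ of cell $(i,j)$ is the union of
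the cells $(k,j)$ with $k<i$. Its {\em south arm} $S_{ij}$ is the union of the cells
$(i,l)$ with $l<j$. Note that $W_{ij}\times S_{ij}\subseteq E$.

We maintain a plan $\gamma$ and remainders $r,s\ge0$ such that, at every point,
\begin{equation}\label{eq:inv}
\gamma_1+r=f,\qquad \gamma_2+s=g .
\end{equation}
Start with $\gamma=0$, $r=f$, $s=g$. Visit the rows from bottom to top, and the cells
of each row from left to right. At cell $(i,j)$ we match the amount
\[
m_{ij}=\min\{r(W_{ij}),\,s(S_{ij})\}.
\]
That is, if $m_{ij}>0$, we scale $r\mathbf 1_{W_{ij}}$ and $s\mathbf 1_{S_{ij}}$ down
to functions $u$ and $v$, each of integral $m_{ij}$. We subtract $u$ from $r$,
subtract $v$ from $s$, and add $u(p)v(q)/m_{ij}$ to $\gamma(p,q)$. The added term has
departures $u$, arrivals $v$ and cost $m_{ij}$, so~\eqref{eq:inv} is preserved.

At the end $\gamma$ has cost $M=\sum_{i,j}m_{ij}$, while $r(Q)=f(Q)-M$ and
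$s(Q)=g(Q)-M$. We cover the remainders by spreading them uniformly:
\[
\gamma^*(p,q)=\gamma(p,q)+\frac{r(p)}{|\SE(p)|}+\frac{s(q)}{|\NW(q)|},
\]
where a term with zero denominator is omitted. By~\eqref{eq:inv} the plan $\gamma^*$
is feasible, and
\begin{equation}\label{eq:cost}
\cost(\gamma^*)=M+r(Q)+s(Q)=f(Q)+g(Q)-M .
\end{equation}

\paragraph{The Walk Back.} It remains to evaluate $M$.

\begin{lem}\label{lem:walk}
There is a partition $Q=X\cup Y\cup P$, where $X$ is a staircase and $P$ consists of
fewer than $2n$ cells, such that $M=f(X)+g(Y)$.
\end{lem}

\begin{proof}
Before the visit to $(i,j)$, mass was taken from $r$ in row $j$ only at the cells
$(k,j)$ with $k<i$, and all of it came from $W_{ij}$. The same holds for $s$, column
$i$ and $S_{ij}$. Hence
\begin{equation}\label{eq:rec}
m_{ij}=\min\Bigl\{f(W_{ij})-\sum_{k<i}m_{kj},\ \ g(S_{ij})-\sum_{l<j}m_{il}\Bigr\},
\end{equation}
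and every cell satisfies at least one of the equations
\[
\text{(W)}\quad\sum_{k\le i}m_{kj}=f(W_{ij}),\qquad\qquad
\text{(S)}\quad\sum_{l\le j}m_{il}=g(S_{ij}).
\]

Start with the whole grid. While a nonempty rectangle of cells remains, let $(i,j)$
be its northeast corner and put that cell in $P$. If (W) holds there, put $W_{ij}$ in
$X$ and delete the top row of the rectangle. Otherwise put $S_{ij}$ in $Y$ and delete
the right column (see Figure~\ref{fig:walk}).

Every cell is deleted exactly once, so $X,Y,P$ partition $Q$. The left side of the
equation used at a step is the sum of the $m$'s over the cells deleted at that step.
Adding these equations gives $M=f(X)+g(Y)$. Each step decreases $i+j$, so there are
fewer than $2n$ steps. Finally, rows are deleted from the top down while the
rectangle only gets narrower, so $X$ is a staircase.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|c|}\hline
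X&X&X&X&\bullet\\\hline
X&X&\bullet&\bullet&\bullet\\\hline
X&X&\bullet&Y&Y\\\hline
X&\bullet&\bullet&Y&Y\\\hline
\bullet&\bullet&Y&Y&Y\\\hline
\end{array}
\]
\caption{A walk for $n=5$. The dots are the cells of $P$.}
\label{fig:walk}
\end{figure}

\begin{proof}[Proof of the Duality Theorem]
Let $(\alpha,\beta)$ be the proper valid pair that Lemma~\ref{lem:stair} gives for $X$.
By~\eqref{eq:cost} and Lemma~\ref{lem:walk},
\begin{equation}\label{eq:gap}
\cost(\gamma^*)=f(X^c)+g(X)+g(P)=\val(\alpha,\beta)+g(P).
\end{equation}
With Lemma~\ref{lem:weak}, this gives $\OPT_A\le\OPT_B\le\OPT_A+g(P)$. Since $g$ is
integrable and $|P|<2/n$, the last term tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{The Algorithm}

To find the auction we do not need $\gamma$. The numbers $m_{ij}$ suffice, and with
running sums~\eqref{eq:rec} gives each of them in constant time. This recovers the
approximation scheme of \cite[Theorem 5.8]{PP}.

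\begin{thm}
If $\phi$ is $\lambda$-Lipschitz in the maximum norm, then $O(n^2)$ evaluations of
$\phi$ and arithmetic operations suffice to find an auction whose profit is within
$(2+4\lambda)/n$ of the optimum.
\end{thm}

\begin{proof}
On each cell replace $\phi$ by its value at the center. The resulting function
$\hat\phi$ satisfies $|\hat\phi-\phi|\le\lambda/n$ and $\hat\phi\le1+\lambda$.
Payments are at most $1$, so the profit of any auction changes by at most $\lambda/n$.

Apply the construction to $\hat\phi$; it never used that the total mass is $1$. Now
$R_1$ depends on $y$ only through its row, and is quadratic in $x$ on each cell. One
pass along each row from right to left therefore finds $F$, and the largest price
attaining it, at all the grid lines. By~\eqref{eq:ftc} this gives the numbers
$f(W_{ij})$. Columns are treated in the same way. By~\eqref{eq:gap} and
Lemma~\ref{lem:weak}, the resulting auction is within
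$g(P)\le\hat\phi(P)\le2(1+\lambda)/n$ of the optimum for $\hat\phi$. Returning to
$\phi$ loses at most another $2\lambda/n$.
\end{proof}

\section{Two Bidders: The Discrete Case}\label{sec:discrete}

Suppose now that $\phi$ is a distribution on the pairs $(x_i,y_j)$, where
$0\le x_1<\dots<x_N$ and $0\le y_1<\dots<y_N$. A point can now be matched with itself,
and the error term disappears. The bound in \cite[Theorem 4.6]{PP} is cubic in the
size $N^2$ of the table; the sweep is linear.

\begin{thm}
An optimal auction can be computed with $O(N^2)$ arithmetic operations.
\end{thm}

\begin{proof}
Let $F(i,j)=\max_{k\ge i}x_k\sum_{t\ge k}\phi(x_t,y_j)$ and $F(N+1,j)=0$. Let
$f(i,j)=F(i,j)-F(i+1,j)\ge0$, and define $g$ symmetrically. As before, an auction with
winning regions $(A,B)$ earns at most $f(A)+g(B)$.

Repeat Section~\ref{sec:proof} with counting measure, with one point per cell, and
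with $(i,j)$ included in both of its arms. We still have
$W_{ij}\times S_{ij}\subseteq E$. In the walk, the corner now goes with its arm, so
$X$ and $Y$ partition the grid and $\cost(\gamma^*)=f(Y)+g(X)$. By
Lemma~\ref{lem:weak}, no auction earns more than this. Since the rectangle only
shrinks, $(Y,X)$ are winning regions. In each row offer bidder 1 the most profitable
price within $Y$, and in each column offer bidder 2 the most profitable price within
$X$, making no offer if there is no such price. This earns exactly $f(Y)+g(X)$.
\end{proof}

\section{NP-hardness}

As in~\cite{PP}, the input is now a distribution on an integer grid
$\{1,\dots,H\}^3$, and bids range over this grid. The following contains
\cite[Theorem 6.8]{PP}, where the fraction is $1999/2000$. It extends to more bidders
by adding bidders whose valuation is always zero.

\begin{thm}\label{thm:hard}
For three bidders it is NP-hard to find an auction that earns at least $299/300$ of
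the optimal profit.
\end{thm}

We use H\aa stad's theorem~\cite{Has}: for every $\rho>16/17$, it is NP-hard to find a
cut of at least $\rho$ times the maximum weight in an edge-weighted graph. (The proof
in~\cite{PP} starts from his $7/8$ bound for {\sc Max3Sat}.) The rays and guards below
correspond to the segments and scaffolding points of~\cite{PP}.

\paragraph{The Construction.} Take a simple graph with vertices $1,\dots,n$ and edges
$e_1,\dots,e_m$, whose weights $w_k\ge0$ sum to $1$. Let $d_i$ be the weighted degree
of $i$, and let $\cut(U)$ be the weight of the edges with exactly one end in $U$. Put
$L=n+m$, $K=10^5L$ and $H=K^2$. There is one {\em base point} for each vertex and one
for each edge:
\[
\begin{array}{l|l|c|c}
&\text{base point}&\text{mass}&\text{blocked bidders}\\\hline
\text{vertex } i&(K+i,\ K-i,\ K)&d_i&1,\ 2\\
\text{edge } e_k=\{i,j\},\ i<j&(K+i,\ K-j,\ K+k)&2w_k&3
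\end{array}
\]
A base point of mass $\mu$ has a {\em guard} of mass $\mu/K$ for each of its blocked
bidders, obtained by raising that bidder's coordinate to $K^2$. There is no other
mass. We do not normalize, since this only rescales all profits. The base points have
total mass $4$ and the guards have total mass $6/K$. For every set $U$ of vertices,
\begin{equation}\label{eq:cut}
\sum_{i\in U}d_i+\sum_{k:\,e_k\not\subseteq U}2w_k=2+\cut(U).
\end{equation}

\begin{lem}\label{lem:red}
For every $U$, some auction earns at least $K(8+\cut(U))-3L$. Conversely, from every
auction one can read off a set $U$ such that the auction earns at most
$K(8+\cut(U))+8L$.
\end{lem}

\begin{proof}
To {\em assign} a point to a bidder is to let her win on the ray obtained by raising
her coordinate, at the price given by that coordinate of the point. Assignments with
disjoint rays define an auction. Given $U$, assign each guard to its blocked bidder,
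and each vertex of $U$ to bidder 3. Assign each edge $e_k=\{i,j\}\not\subseteq U$, with
$i<j$, to bidder 1 if $j\notin U$, and to bidder 2 otherwise.

The vertex rays are parallel and distinct, and the edge rays have distinct third
coordinates. Bidder 1's ray from $e_k$ can meet only the vertex ray of $j$, and bidder
2's only that of $i$; we chose one for which that vertex ray is absent. The ray of a
guard is a single grid point. It is on no edge ray, since its third coordinate is $K$
or $K^2$. It is on no vertex ray, since its first two coordinates do not sum to $2K$.
So the rays are disjoint, and by~\eqref{eq:cut} the profit is at least
$6K+(K-L)(2+\cut(U))$. This proves the first claim.

Given an auction, call a base point {\em served} if an unblocked bidder wins there.
Consider a base point of mass $\mu$ with $b$ guards. The point yields at most
$\mu(K+L)$ and each guard at most $\mu K$. If a blocked bidder wins at the point, she
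also wins at her guard, at the same price, and that guard yields at most
$\mu(K+L)/K\le\mu L$. If nobody wins, the point yields nothing. So the point and its
guards yield at most $\mu(bK+2L)$, plus $\mu K$ if the point is served. The profit is
thus at most $K(6+\sigma)+8L$, where $\sigma$ is the mass of the served points.

Let $U$ be the set of served vertices. If $e_k=\{i,j\}\subseteq U$, with $i<j$, then
bidder 3 wins at $(K+j,K-j,K+k)$ and at $(K+i,K-i,K+k)$. These points lie on the rays
of bidders 1 and 2 from the base point of $e_k$, which therefore is not served.
By~\eqref{eq:cut}, $\sigma\le2+\cut(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The construction has polynomial size. Let $c$ be the maximum weight of a cut; a random
cut shows that $c\ge1/2$. By Lemma~\ref{lem:red}, an auction earning at least
$299/300$ of the optimum gives a set $U$ with
\[
\cut(U)\ \ge\ c-\frac{8+c}{300}-\frac{11L}{K}
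\ \ge\ c\Bigl(1-\frac{17}{300}-\frac{22}{10^5}\Bigr)\ >\ 0.943\,c .
\]
Since $0.943>16/17$, finding such a set is NP-hard.
\end{proof}

\section{Discussion and Open Problems}

Section~\ref{sec:proof} uses nothing about $f$ and $g$ except that they are
nonnegative and integrable; the auction enters only through Lemma~\ref{lem:stair}.
The sweep succeeds because each conflict between two bidders is witnessed at the
crossing of a row and a column, and the crossings can be visited in an order that
respects both. With a third bidder the crossings can encode an arbitrary graph.

We have not determined for which $\phi$ the infimum in Problem B is attained by a
function rather than by a singular measure. For three bidders, the best approximation
ratio achievable in polynomial time remains, as far as we know, open.

\end{document}
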